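\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\A}{\mathbb A}
\newcommand{\Lp}{\mathcal L_\psi}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Square root cancellation for Katz's $(A,B)$-exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exponential sums of $t^Af(x)+g(x)+P(1/t)$, where $f$ is any Deligne polynomial of degree $d$ in $n$ variables and $g$ is any polynomial of smaller degree. In characteristic $p>n(d-1)^n+1$ we compute all the Betti numbers, and obtain a necessary and sufficient condition for square root cancellation. For such $p$, the estimate of Katz and Fu--Wan extends to the whole range $\deg(g)<d$, without Dwork regularity, unless $P(s)$ is a polynomial in $s^A$. In every characteristic we improve their Betti number bounds to one that is sharp when $p\nmid\deg(g)$.
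\end{abstract}

\section*{Introduction}

Throughout, $k$ is a finite field of characteristic $p$ with $q$ elements, $k_m$ is its extension of degree $m$, and $x=(x_1,\ldots,x_n)$. A \emph{Deligne polynomial} is a polynomial $f(x)$ whose degree $d$ is prime to $p$ and whose leading form $f_d$ cuts out a smooth hypersurface of $\mathbb P^{n-1}$. We consider Katz's $(A,B)$-polynomials
\begin{equation}\label{G}
G(t,x)=G_t(x)=t^Af(x)+g(x)+P(1/t)\in k[t^{\pm1},x].
\end{equation}
Here $A\geq1$ is prime to $p$, $f$ is a Deligne polynomial of degree $d\geq 2$, $\deg(g)\leq e$ with $0\leq e<d$, and $P(s)$ is a polynomial of degree $h$, with $h=0$ if $P$ is constant. We assume that $P$ has no monomial $s^j$ with $j>0$ and $p\mid j$. Artin--Schreier reduction achieves this without changing the sums below or increasing $h$.

For a nontrivial additive character $\psi$ and a multiplicative character $\chi$ of $k$, put
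$$S_m(G,\chi)=\sum_{t\in k_m^*}\sum_{x\in k_m^n}\chi(\mathrm N_{k_m/k}t)\,\psi(\mathrm{Tr}_{k_m/k}G(t,x)).$$
With $\K_\chi$ the Kummer sheaf and $\Lp$ the Artin--Schreier sheaf, the Betti numbers of these sums are
$$b_i=b_i(G,\chi)=\dim H^i_c\big((\Gm\times\A^n)_{\bar k},\K_\chi(t)\otimes\Lp(G)\big).$$
By Deligne's theorems, only $b_{n+1}$ and $b_{n+2}$ can be nonzero, $H_c^{n+1}$ has weights $\leq n+1$, and $H_c^{n+2}$ is pure of weight $n+2$. So \emph{square root cancellation}, that is $S_m=O(q^{m(n+1)/2})$, holds if and only if $b_{n+2}=0$, and the implied constant can then be taken to be $b_{n+1}$. Set
$$N=(d-1)^n,\qquad M=(e-1)^n,\qquad \beta=\frac{Ae}{d-e}.$$

Answering a question of Browning and Heath-Brown, Katz \cite{K} proved square root cancellation in two situations. Fu and Wan \cite[Theorems 0.1--0.3]{FW} removed a condition on $p$ from his theorems and added a further bound. For $\chi=1$ the results are as follows.
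\begin{enumerate}
\item If $h>\beta$, equivalently $e<hd/(A+h)$, there is square root cancellation with constant $(A+h)N$.
\item If $h\leq\beta$ and $f$ is affine Dwork regular, which forces the hypersurface $f=0$ to be smooth, there is square root cancellation. The constant can be taken to be $(A+B)N$ for any integer $B>\beta$ prime to $p$, or
\begin{equation}\label{old}
(A+\beta)(d+1)^n-(\beta-h)(e+1)^n.
\end{equation}
\end{enumerate}
Fu and Wan raise the problem of extending (1) to the range $h\leq\beta$, and note that there are exceptions by \cite[Remark 5.5]{K}. The later work on these sums that we know of concerns their Newton polygons; see \cite{YZ} and its references.

Our main theorem determines all the exceptions once $p$ exceeds an explicit bound. It involves two invariants. For a Deligne polynomial $\varphi$ of degree $d$ over $\bar k$ and a multiplicative character $\rho$ of a finite extension of $k$, define the \emph{$\rho$-defect}
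$$\delta_\rho(\varphi)=b_{n+2}(t\varphi,\rho).$$
Summing over $t$ shows that this is an invariant of the hypersurface $\varphi=0$ which does not involve $\psi$. Indeed, as $\mathbb F_Q$ runs over the fields of definition,
\begin{align*}
\delta_1(\varphi)=0&\iff\#\{x\in\mathbb F_Q^n:\varphi(x)=0\}=Q^{n-1}+O(Q^{(n-1)/2}),\\
\delta_\rho(\varphi)=0&\iff\textstyle\sum_{x\in\mathbb F_Q^n}\bar\rho(\varphi(x))=O(Q^{n/2})\qquad(\rho\neq1).
\end{align*}
For $n=2$, the curve $\varphi=0$ has $\delta_1(\varphi)+1$ irreducible components. The defect vanishes unless $\varphi=0$ is singular and $\rho^d=1$ (see Section 1). It is the analogue of the multiplicity of a root of Libgober's Alexander polynomial \cite{Lib}; see also \cite{Lin} for $\rho=1$. Put
$$D(G,\chi)=\sum_{\rho^d=1,\ \rho^A=\chi}\ \sum_{c\in\bar k}\ \min_{t\in\bar k^*}\delta_\rho(G_t-c).$$

Next, the Jacobian algebra $k[t^{\pm1},x]/(\partial G/\partial x_1,\ldots,\partial G/\partial x_n)$ is free of rank $N$ over $k[t^{\pm1}]$. Let $\Delta(t,c)\in k[t^{\pm1}][c]$ be the characteristic polynomial of multiplication by $G$. Its roots are the critical values of $G_t$. Let $w(G)$ be the difference between the largest and the smallest exponent of $t$ in $\Delta$.

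\begin{theorem}\label{main}
Suppose $p>n(d-1)^n+1$. For every $G$ as in (\ref{G}) and every $\chi$, we have
$$b_{n+2}=D(G,\chi),\qquad b_{n+1}=w(G)+D(G,\chi).$$
Thus square root cancellation fails if and only if there exist $c\in\bar k$ and $\rho$ with $\rho^A=\chi$ such that all the hypersurfaces $G_t=c$ $(t\in\bar k^*)$ have nonzero $\rho$-defect.
\end{theorem}

The proof also shows that this condition is very restrictive.

\begin{corollary}\label{cor}
Suppose $p>n(d-1)^n+1$. Let $f$ be any Deligne polynomial of degree $d$, and let $g$ be any polynomial of degree $<d$. We have
$$|S_m(G,\chi)|\leq w(G)\,q^{m(n+1)/2}$$
for all $m$ under each of the following conditions:

(a) $P(s)$ is not a polynomial in $s^A$, for instance $A\nmid h$.

(b) The order of $\chi$ does not divide $d/(d,A)$.

(c) $\delta_\rho(f)=0$ for all $\rho$ with $\rho^A=\chi$.

(d) $G$ has only finitely many critical points on $(\Gm\times\A^n)_{\bar k}$.
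\end{corollary}

Since $b_{n+2}(t^Af,\chi)=\sum_{\rho^A=\chi}\delta_\rho(f)$, case (c) says that a given $f$ has square root cancellation for all $g$ and $P$ if and only if it does for $g=P=0$. When $n=2$, $\chi=1$ and $(A,d)=1$, this means that $f$ is absolutely irreducible.

The next result shows that, for $n\geq4$ and $d\geq3$, the conditions (a), (b) and $h>\beta$ exhaust the pairs $(P,\chi)$ for which square root cancellation holds for all $f$ and $g$.

\begin{proposition}\label{converse}
Suppose $e\geq1$, $P\in k[s^A]$, $h\leq\beta$ and $\chi^{d/(d,A)}=1$. Suppose either that $n\geq4$ and $d\geq3$, or that $n$ is even and $\chi=1$. Then over a finite extension of $k$ there are a Deligne polynomial $f$ of degree $d$ and a polynomial $g$ of degree $e$ with $b_{n+2}(G,\chi)\neq0$.
\end{proposition}

We also improve the constants in (1) and (2), with no further condition on $p$. Put
$$C=(A+h)N+\max(\beta-h,0)\,(N-M).$$
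Let $\nu(f)$ be the sum, over the singular points of $f=0$, of the dimensions of the spaces of vanishing cycles of $f$. It is zero exactly when $f=0$ is smooth. Call $(f,g)$ \emph{transversal} if $g$ is a Deligne polynomial of degree $e\geq 1$ and $f_d=g_e=0$ is smooth of codimension $2$ in $\mathbb P^{n-1}$ (empty if $n\leq2$). If $p\nmid e$, a general pair is transversal.

\begin{theorem}\label{sharp}
Let $G$ be as in (\ref{G}).

(i) We have $b_{n+1}-b_{n+2}\leq C-A\nu(f)$ and $b_{n+2}\leq\nu(f)$. In particular $b_{n+1}\leq C$.

(ii) If $h>\beta$, or if $f=0$ is smooth, then
$$|S_m(G,\chi)|\leq\big(C-A\nu(f)\big)\,q^{m(n+1)/2}.$$

(iii) Suppose that $h>\beta$, or that $(f,g)$ is transversal. If $h=\beta$, exclude finitely many values of the leading coefficient of $P$. Then $b_{n+1}-b_{n+2}=C-A\nu(f)$. If moreover $f=0$ is smooth and $(h,\chi)\neq(0,1)$, then
$$\limsup_{m\to\infty}|S_m(G,\chi)|\,q^{-m(n+1)/2}=C.$$
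\end{theorem}

In particular $w(G)\leq C$ in Corollary \ref{cor}. For $h\leq\beta$ we have
$$C=(A+\beta)(d-1)^n-(\beta-h)(e-1)^n,$$
which is smaller than both constants in (2). For example, if $d=3$, $e=2$ and $A=h=1$, then $C=3\cdot2^n-1$, whereas (2) gives $4\cdot 2^n$ and $3\cdot4^n-3^n$. For $h>\beta$, the theorem gives the exact Betti number $(A+h)N-A\nu(f)$.

Some hypothesis on $p$ is needed in the first two results. Corollary \ref{cor} is false for $p=d-1$, and the bound on $p$ in Theorem \ref{main} must grow exponentially with $n$ (Remarks \ref{smallp} and \ref{expon}). We do not know whether Corollary \ref{cor} holds for all $p>d$.

Here is the plan of the paper. Section 1 studies the local monodromy of the sheaf attached to the pencil $uf+g$. Section 2 bounds its Swan conductor at $0$ and proves Theorem \ref{sharp}. Section 3 computes $b_{n+1}-b_{n+2}$. Section 4 computes $b_{n+2}$ and proves Theorem \ref{main} and Corollary \ref{cor}. The main point there is that, in the coordinates $u=\lambda t^A$ and $z=1/t$, the family of Deligne polynomials $\lambda G_t$ extends across $z=0$. Section 5 contains the counterexamples.

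\section{Local monodromy}

Fix a prime $\ell\neq p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Schemes and sheaves are taken over $\bar k$ unless Frobenius is mentioned, and we enlarge $k$ when convenient. Multiplicative characters of different finite fields are identified through the norm. We write $[A]$ for the $A$-th power map, and $\chi_c$ for the Euler characteristic with compact support. We use the following standard facts.

\smallskip
(F1) Let $\varphi$ be a family of Deligne polynomials of degree $d$ parametrized by a smooth variety $S$, and let $\pr:S\times\A^n\to S$ be the projection. Then $R^i\pr_!\Lp(\varphi)=0$ for $i\neq n$. The sheaf $R^n\pr_!\Lp(\varphi)$ is lisse of rank $N$ and pure of weight $n$, hence geometrically semisimple \cite[3.7.2.3, 3.7.3, 3.4.1]{D}. We call it the sheaf \emph{attached to} $\varphi$.

(F2) For $\E$ lisse on a smooth curve $\Gamma$, we have $\chi_c(\Gamma,\E)=\mathrm{rank}(\E)\chi_c(\Gamma)-\sum_y\Sw_y(\E)$, where $y$ runs over the points at infinity (Grothendieck--Ogg--Shafarevich).

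(F3) Let $S$ be a smooth connected curve, and let $\E$ be lisse on $S\times\Gm$. The Swan conductors of $\E|_{\{s\}\times\Gm}$ at $0$ and $\infty$ are at most their generic values, with equality for almost all $s$. If their sum is constant, the sheaves $R^i\pr_!\E$ are lisse on $S$ \cite[2.1.1, 2.1.2]{L1}.

(F4) Let $V$ be a representation of inertia with slopes $\sigma_i$. Pulling back by $[A]$ multiplies the slopes by $A$. If $r$ has a pole of order $j$ prime to $p$, the slopes of $V\otimes\Lp(r)$ are at most $\max(\sigma_i,j)$. Equality holds when $\sigma_i\neq j$, and it holds for all $i$ when the leading coefficient of $r$ avoids a finite set. If $V$ is irreducible of slope $1$ at $u=\infty$, then $V\otimes\Lp(-cu)$ has slope $<1$ for some $c\in\bar k$ \cite[Chapter 1 and 8.5.7]{K3}.

(F5) At an isolated critical point of a function on $\A^n$, the vanishing cycles are concentrated in degree $n-1$, and their dimension plus their Swan conductor is the Milnor number \cite[XVI]{SGA7}.
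\smallskip

By Euler's identity the partial derivatives of $f_d$ have no common zero other than $0$. So $f$ has $N$ critical points counted with their Milnor numbers. Let $\mu(f)$ be the sum of the Milnor numbers on $f=0$. Then $\nu(f)\leq\mu(f)\leq N$.

Let $\F$ be the sheaf on $\Gm$ attached to $uf+g$, and for a Deligne polynomial $\varphi$ of degree $d$ let $\F_\varphi$ be the sheaf attached to $u\varphi$. Put
$$\mathcal T=[A]^*\F\otimes\K_\chi\otimes\Lp(P(1/t)).$$
By (F1), the group defining $b_{n+i}$ is $H^i_c(\Gm,\mathcal T)$. Semisimplicity and (F2) give
\begin{equation}\label{betti}
b_{n+2}=\dim H^0(\Gm,\mathcal T),\qquad b_{n+1}-b_{n+2}=\Sw_0(\mathcal T)+\Sw_\infty(\mathcal T).
\end{equation}
In particular $\delta_\rho(\varphi)=\dim H^0(\Gm,\F_\varphi\otimes\K_\rho)$.

\begin{lemma}\label{tame}
The sheaf $[d]^*\F_\varphi$ is unramified at $0$. So $\F_\varphi$ is tame at $0$, and $\delta_\rho(\varphi)=0$ unless $\rho^d=1$.
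\end{lemma}

\begin{proof}
After the substitution $x\mapsto x/v$, the sheaf $[d]^*\F_\varphi$ is attached to $v^d\varphi(x/v)$. This is a family of Deligne polynomials over the whole $v$-line.
\end{proof}

\begin{lemma}\label{slopes}
The slopes $\sigma_1,\ldots,\sigma_N$ of $\F$ at $0$ are at most $e/(d-e)$. Its slopes $\tau_1,\ldots,\tau_N$ at $\infty$ are at most $1$.
\end{lemma}

\begin{proof}
Take positive integers $A',B$ prime to $p$ such that $B/A'>e/(d-e)$ and $B/A'\neq\sigma_i$ for all $i$. Then $e<Bd/(A'+B)$. By \cite[Corollary 2.3]{FW}, for every $a\in\bar k$ the polynomial $t^{A'}(f+a)+g+t^{-B}$ has $b_{n+2}=0$ and $b_{n+1}\leq(A'+B)N$. For general $a$, (\ref{betti}) and (F4) turn this into
$$\sum_i\max(A'\sigma_i,B)+A'\sum_i\max(\tau_i,1)\leq(A'+B)N.$$
So $\tau_i\leq1$ and $\sigma_i\leq B/A'$. Now let $B/A'$ tend to $e/(d-e)$.
\end{proof}

The next statement is a form of Laumon's principle of stationary phase \cite{L2}.

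\begin{proposition}\label{infinity}
We have $\Sw_\infty(\F)=N-\nu(f)$. Moreover $b_{n+2}\leq\nu(f)$, and in particular $\delta_\rho(\varphi)\leq\nu(\varphi)$.
\end{proposition}

\begin{proof}
Let $X_a\subset\A^n$ be the hypersurface $f=a$. Projecting to $\A^n$, we get
$$\chi_c\big(\A^1\times\A^n,\Lp(u(f-a)+g)\big)=\chi_c(X_a,\Lp(g)).$$
Remove the fibre $u=0$ and apply (F2). This gives
\begin{equation}\label{complement}
\Sw_0(\F)+\Sw_\infty(\F\otimes\Lp(-au))=(-1)^n\chi_c(\A^n-X_a,\Lp(g)).
\end{equation}
For general $a$ the second Swan conductor is $N$, by Lemma \ref{slopes}. So the first assertion amounts to
\begin{equation}\label{jump}
\chi_c(X_a,\Lp(g))-\chi_c(X_0,\Lp(g))=(-1)^{n-1}\nu(f)\quad\hbox{for general }a.
\end{equation}

Let $f^*(x_0,x)$ be the homogenization of $f$, and let $\mathcal X\subset\mathbb P^n\times\A^1$ be defined by $f^*=ax_0^d$. It is proper over the $a$-line. Extend $\Lp(g)$ by zero to $\mathcal X$. At finite distance this sheaf is lisse of rank one, so its vanishing cycles at $a=0$ contribute $(-1)^{n-1}\nu(f)$. It remains to prove local acyclicity at a point with $x_0=0$.

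Work in a standard affine chart containing the point. Since $f_d=0$ is smooth, there are \'etale coordinates $x_0,y_1,\ldots,y_{n-1}$ on $\mathbb P^n$ centered there with $y_1=f^*$. In the henselian local ring write
$$g=x_0^{-e}(\gamma_0+y_1\gamma_1),$$
where $\gamma_0$ depends only on $x_0,y_2,\ldots,y_{n-1}$. On $\mathcal X$ we have $y_1=ax_0^d$. So $a,x_0,y_2,\ldots,y_{n-1}$ are \'etale coordinates on $\mathcal X$, and $g-x_0^{-e}\gamma_0=ax_0^{d-e}\gamma_1$ is regular. Thus, \'etale locally, $\mathcal X$ is a product with the $a$-line and the sheaf comes from the other factor. It is locally acyclic by \cite[Th. finitude 2.16]{SGA4.5}. This proves (\ref{jump}).

We now have $\sum_i(1-\tau_i)=\nu(f)$, with all terms nonnegative. So at most $\nu(f)$ slopes of $\F$ at $\infty$ are zero. The same is true for $\mathcal T$, and hence $b_{n+2}\leq\nu(f)$.
\end{proof}

\section{Sharp degree bound}

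Put $R=e(N-M)/(d-e)$. For $e\geq1$ we have
\begin{equation}\label{R}
R=e\sum_{i=0}^{n-1}(d-1)^i(e-1)^{n-1-i}\leq nN,
\end{equation}
and $R=0$ for $e=0$. In the transversal case, the Euler characteristic computation below goes back to Katz \cite[Chapter 5]{K2}. We need it as an inequality that is valid also when $p\mid e$.

\begin{proposition}\label{zero}
We have $\Sw_0(\F)\leq R$. If $(f,g)$ is transversal, then $N-M$ slopes of $\F$ at $0$ equal $e/(d-e)$, and the inertia invariants at $0$ have dimension $M$.
\end{proposition}

\begin{proof}
By Lemma \ref{tame} we may assume $e\geq1$. Adding a constant to $f$ does not change the local monodromy at $0$. So we may assume that $X=\{f=0\}$ is smooth. Its closure $\bar X\subset\mathbb P^n$ is then smooth and transversal to the hyperplane $H$ at infinity. Put $U=\A^n-X$. By (\ref{complement}) and Proposition \ref{infinity},
$$\Sw_0(\F)+N=(-1)^n\chi_c(U,\Lp(g)).$$

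Let $g^*$ be the homogenization of $g$ in degree $e$, and let $Y_c\subset\mathbb P^n$ be defined by $g^*=cx_0^e$. Call $g$ \emph{good} if for some $c$, and hence for almost all $c$, the hypersurface $Y_c$ is smooth and transversal to $H$, $\bar X$ and $H\cap\bar X$. By Bertini's theorem, the good polynomials form a dense open subset of the polynomials of degree $\leq e$. Applying (F3) to a line through $g$ which meets this subset, we reduce the inequality to the case where $g$ is good.

Let $\eta$ be the geometric generic point of the $c$-line. The variety $U\cap Y_\eta$ is obtained by inclusion and exclusion from four smooth complete intersections. The two contained in $H$ do not depend on $c$. The other two are $Y_\eta$ and $Y_\eta\cap\bar X$, and by the weak Lefschetz theorem the Galois group of $\bar k(c)$ acts trivially on their cohomology outside the middle degree. So, as virtual representations,
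$$[R\Gamma_c(U\cap Y_\eta)]=(-1)^{n-1}([V]+r[\mathbf 1]),\qquad V=H^{n-1}(Y_\eta)\oplus H^{n-2}(Y_\eta\cap\bar X),$$
for some integer $r$. Apply (F2) to $R(g|_U)_!\overline{\mathbb Q}_\ell$ and to its tensor product with $\Lp$. The local terms at finite distance agree. Since $\max(\sigma,1)-\sigma\leq1$ for $\sigma\geq0$, we get
\begin{align*}
(-1)^n\big(\chi_c(U,\Lp(g))-\chi_c(U)\big)&=\Sw_\infty(V\otimes\Lp)-\Sw_\infty(V)+r\\
&\leq\dim V+r=(-1)^{n-1}\chi_c(U\cap Y_\eta),
\end{align*}
with equality if $V$ is tame at $\infty$. Hence $\Sw_0(\F)+N\leq(-1)^n\chi_c(U-Y_\eta)$. Now $U-Y_\eta$ is the complement in $\mathbb P^n$ of three transversal smooth hypersurfaces of degrees $1,d,e$. Its Euler characteristic is the coefficient of $z^n$ in
$$\frac{(1+z)^n}{(1+dz)(1+ez)}=\frac{(1+z)^n}{d-e}\Big(\frac d{1+dz}-\frac e{1+ez}\Big).$$
This coefficient is $(-1)^n(dN-eM)/(d-e)=(-1)^n(N+R)$. So $\Sw_0(\F)\leq R$.

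Suppose $(f,g)$ is transversal. Put $c=v^{-e}$ and replace $x_0$ by $vx_0$. Then $Y_c$ has the equation $g^*(vx_0,x)=x_0^e$, and $Y_c\cap\bar X$ has the further equation $f^*(vx_0,x)=0$. At $v=0$ these equations become $g_e(x)=x_0^e$ and $f_d(x)=0$. Both fibres at $v=0$ are smooth complete intersections, by Euler's identity where $x_0\neq0$ and by transversality where $x_0=0$. So both families are smooth and proper near $v=0$. It follows that $g$ is good and $V$ is tame at $\infty$. Hence $\Sw_0(\F)=R$.

Finally, extend $\F$ to the sheaf $\widetilde\F=R^n\pr_!\Lp(uf+g)$ on $\A^1$. By Artin's vanishing theorem the lower direct images are zero, and
$$H^0_c(\A^1,\widetilde\F)=H^n_c(\A^{n+1},\Lp(uf+g))=0.$$
So the stalk $H^n_c(\A^n,\Lp(g))$ at $0$, which has dimension $M$ by Deligne's theorem, injects into the inertia invariants of $\F$. The remaining $N-M$ slopes are at most $e/(d-e)$ and have sum $R$. So all of them equal $e/(d-e)$.
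\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) By Proposition \ref{infinity}, we have $\Sw_\infty(\mathcal T)=A(N-\nu(f))$ and $b_{n+2}\leq\nu(f)$. By (F4),
\begin{equation}\label{sw0}
\Sw_0(\mathcal T)\leq\sum_i\max(A\sigma_i,h),
\end{equation}
where $0\leq A\sigma_i\leq\beta$ and $\sum_iA\sigma_i\leq AR=\beta(N-M)$. If $h\geq\beta$, the right side of (\ref{sw0}) is $hN$. If $h<\beta$, then $\max(y,h)\leq h+(1-h/\beta)y$ for $0\leq y\leq\beta$, so the right side is at most $hN+(\beta-h)(N-M)$. In both cases $\Sw_0(\mathcal T)\leq C-AN$, and we conclude by (\ref{betti}).

(ii) If $h>\beta$, all slopes of $\mathcal T$ at $0$ equal $h>0$. If $f=0$ is smooth, then $\nu(f)=0$. In both cases $b_{n+2}=0$, and the estimate follows from (i) and the trace formula.

(iii) The case $h>\beta$ of the equality is clear from the slopes just found. In the transversal case, Proposition \ref{zero} and (F4) show that $\mathcal T$ has, at $0$, $M$ slopes equal to $h$ and $N-M$ slopes equal to $\max(\beta,h)$. So $\Sw_0(\mathcal T)=C-AN$.

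Suppose moreover that $f=0$ is smooth and $(h,\chi)\neq(0,1)$. All slopes of $\mathcal T$ at $\infty$ equal $A$. If $h>0$, all slopes at $0$ are positive. If $h=0$, inertia at $0$ acts on the tame part through $\chi\neq1$. So $j_!\mathcal T=j_*\mathcal T$ for $j:\Gm\hookrightarrow\mathbb P^1$. By \cite[3.2.3]{D}, $H^1_c(\Gm,\mathcal T)$ is pure of weight $n+1$. Thus $\pm S_mq^{-m(n+1)/2}$ is the sum of the $m$-th powers of $C$ complex numbers of absolute value $1$. These powers are simultaneously as close to $1$ as we please for infinitely many $m$.
\end{proof}

\section{Exact degree}

In this section we assume $p>nN+1$. The two cohomology groups have different weights, so there is no cancellation between them in the $L$-function. Hence the $b_i$ and the $\delta_\rho$ are determined by the exponential sums, and we are free to choose $\ell$. Using a device of Serre and Tate \cite{ST}, we take $\ell\equiv1\pmod d$ such that $\ell$ is a primitive root modulo $p$. Then $\mathbb Q_\ell$ contains the group $\mu_d$ of $d$-th roots of unity, and a primitive $p$-th root of unity has degree $p-1>N$ over $\mathbb Q_\ell$.

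\begin{lemma}\label{primetop}
Let $\mathcal H$ be a lisse sheaf of rank $\leq N$ on a smooth connected variety over a finite field. If its Frobenius traces lie in $\mathbb Q_\ell$, its monodromy group has no element of order $p$.
\end{lemma}

\begin{proof}
By the Chebotarev density theorem, every element of the monodromy group has its trace, and hence its characteristic polynomial, over $\mathbb Q_\ell$. Such a polynomial of degree $\leq N$ cannot vanish at a primitive $p$-th root of unity.
\end{proof}

\begin{lemma}\label{rational}
Suppose $k$ contains $\mu_d$ and a $d$-th root of every element of $\mathbb F_p^*$. Let $\varphi$ be a Deligne polynomial of degree $d$ over $k$, and let $\rho^d=1$. The spaces $H^i_c(\Gm,\F_\varphi\otimes\K_\rho)$, $i=1,2$, have dimension at most $N$, and the traces of Frobenius on them lie in $\mathbb Q_\ell$. The first dimension minus the second is $N-\mu(\varphi)$.
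\end{lemma}

\begin{proof}
By Lemma \ref{tame} and Proposition \ref{infinity}, the difference of the dimensions is $N-\nu(\varphi)$, and the second is at most $\nu(\varphi)$. So both are at most $N$. The vanishing cycles of $\varphi$ with $\mathbb Q_\ell$-coefficients have dimension $\leq N$, so they have no automorphism of order $p$. Hence they are tame, and $\nu(\varphi)=\mu(\varphi)$ by (F5).

An automorphism of $\overline{\mathbb Q}$ fixing $\mu_d$ replaces $\psi(y)$ by $\psi(ay)$ for some $a\in\mathbb F_p^*$. As $\rho(a)=1$, the substitution $t\mapsto t/a$ shows that it fixes every $S_m(t\varphi,\rho)$. So the $L$-function has coefficients in $\mathbb Q(\mu_d)\subset\mathbb Q_\ell$. The same holds for its numerator and denominator, which are the reversed characteristic polynomials of Frobenius on the two spaces.
\end{proof}

\begin{lemma}\label{poles}
At $t=0$ and at $t=\infty$, each root $c$ of $\Delta(t,c)$ is a Puiseux series. If it has a pole, the order of the pole is a rational number whose numerator and denominator are prime to $p$.
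\end{lemma}

\begin{proof}
Let $\Delta_0(u,c)$ be the analogous polynomial for $uf+g$, so that $\Delta(t,c)=\Delta_0(t^A,c-P(1/t))$. Let $x$ be a critical point of $uf+g$ over an algebraic closure of the local field at $u=0$ or $u=\infty$, and put $|x|=\max_i|x_i|$. The partial derivatives of $f_d$ have no common nontrivial zero over the residue field, so $\max_i|\partial f_d/\partial x_i(x)|=|x|^{d-1}$. Hence $|x|>1$ implies $|u||x|^{d-1}\leq|x|^{e-1}$. It follows that the roots of $\Delta_0$ have poles of order at most $1$ at $\infty$, and of order at most $e/(d-e)$ at $0$.

We claim that the sum of the pole orders at $0$ is at most $R$. We may assume $e\geq1$. By Gauss's lemma the sum is the order of the pole of $\Delta_0$ at $u=0$. Let $\Lambda$ be the polynomial ring over $\mathbb Z$ on the coefficients of $f$ and $g$, with the resultant of the $\partial f_d/\partial x_i$ inverted. The universal Jacobian algebra is locally free of rank $N$ over $\Lambda[u^{\pm1}]$, since its equations have no solution at infinity. So $\Delta_0$ is a specialization of a polynomial in $\Lambda[u^{\pm1},c]$. The order of the pole cannot increase under specialization, so it suffices to treat the generic pair $(f,g)$ in characteristic $0$. There $g$ has $M$ nondegenerate critical points. By Hensel's lemma they give $M$ roots of $\Delta_0$ without a pole. Each of the other $N-M$ roots has a pole of order at most $e/(d-e)$, by the estimate above. The claim follows.

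A root of $\Delta_0$ has some degree $r\leq N<p$ over $\bar k((u))$. So it lies in $\bar k((u^{1/r}))$, and it has $r$ conjugates with the same pole order. If it contains a term $u^{-j/r}$ with $j>0$, then $j\leq R<p$ by the claim and (\ref{R}). Likewise, a polar term $u^{j/r}$ at $\infty$ has $j\leq r<p$. So all the polar exponents are $p$-adic units. This remains true after we substitute $u=t^A$ and add $P(1/t)$, by our assumptions on $A$ and $P$.
\end{proof}

\begin{theorem}\label{degree}
We have $b_{n+1}-b_{n+2}=w(G)$.
\end{theorem}

\begin{proof}
By (\ref{betti}) we may take $\chi=1$. Let $W=\Gm\times\A^1$ with coordinates $(t,c)$. Let $\mathcal H^1$ and $\mathcal H^2$ be the direct images with compact support, in degrees $n+1$ and $n+2$, of $\Lp(u(G-c))$ under $W\times\Gm\times\A^n\to W$. Their stalks are $H^i_c(\Gm,\F_{G_t-c})$. Compute the Euler characteristic of $\Lp(c+u(G-c))$ in two ways. Integrating first over $c$ forces $u=1$, and integrating first over $(u,x)$ produces the $\mathcal H^i$. We get
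$$b_{n+1}-b_{n+2}=\chi_c(W,\mathcal H^1\otimes\Lp(c))-\chi_c(W,\mathcal H^2\otimes\Lp(c)).$$

Partition $W$ into smooth connected strata $Z$ on which the $\mathcal H^i$ are lisse. By Lemmas \ref{primetop} and \ref{rational}, the monodromy group of $\mathcal H^i|_Z$ has no element of order $p$. The kernel of reduction modulo $\ell$ is a pro-$\ell$ group, so the reduction has monodromy of order prime to $p$. By a theorem of Deligne \cite[\S2]{I}, the Euler characteristic of a lisse sheaf depends only on the values of the Brauer character of its reduction on elements of $p$-power order. Hence
$$\chi_c(Z,\mathcal H^i\otimes\Lp(c))=\mathrm{rank}(\mathcal H^i|_Z)\,\chi_c(Z,\Lp(c)).$$
For a constructible function $\alpha$ on $W$, put $\int\alpha=\sum_Z\alpha(Z)\chi_c(Z,\Lp(c))$, using any adapted partition. This is additive in $\alpha$, and $\int1=0$. By Lemma \ref{rational},
$$b_{n+1}-b_{n+2}=-\int\mu(G_t-c).$$

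The number $\mu(G_t-c)$ is the multiplicity of $c$ as a root of $\Delta(t,\cdot)$. Both this multiplicity and the width in $t$ are additive over the irreducible factors of $\Delta$. So let $\Delta'$ be an irreducible factor, monic in $c$, and let $\alpha$ be its multiplicity function. We must show that $-\int\alpha$ is the width of $\Delta'$ in $t$.

Let $\Gamma$ be the normalization of the curve $\Delta'=0$ in $W$. The map $t:\Gamma\to\Gm$ is finite of degree $\leq N<p$, hence separable and tame. Let $\varepsilon_y$ denote its ramification indices. The value of $\alpha$ at a point is the sum of the $\varepsilon_y$ over the points $y\in\Gamma$ above it. The Hurwitz formula gives $\chi_c(\Gamma)+\sum_{y\in\Gamma}(\varepsilon_y-1)=0$. So by (F2),
$$-\int\alpha=-\chi_c(\Gamma,\Lp(c))-\sum_{y\in\Gamma}(\varepsilon_y-1)=\sum_{y\in\bar\Gamma-\Gamma}\Sw_y(\Lp(c)),$$
where $\bar\Gamma$ is the smooth completion. The ramification indices over $0$ and $\infty$ are less than $p$. So by Lemma \ref{poles}, every pole of $c$ on $\bar\Gamma$ has order prime to $p$, and this order is the Swan conductor. Thus $-\int\alpha$ is the sum of the pole orders of all the roots of $\Delta'$ at $t=0$ and at $t=\infty$. By Gauss's lemma, this is the width of $\Delta'$.
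\end{proof}

\section{Top cohomology}

In this section there is no lower bound on $p$ unless one is stated.

\begin{lemma}\label{invariants}
Let $S$ be a smooth connected curve, let $\pr:S\times\Gm\to S$ be the projection, and let $\E$ be lisse on $S\times\Gm$. The largest lisse subsheaf of $\E$ which is constant on the geometric generic fibre has the form $\pr^*\V$, with $\V$ lisse on $S$. For $s\in S(\bar k)$ we have
$$\mathrm{rank}(\V)\leq\dim H^0(\{s\}\times\Gm,\E),$$
with equality for almost all $s$. If $\chi_c(\{s\}\times\Gm,\E)$ is constant, equality holds for all $s$.
\end{lemma}

\begin{proof}
The fundamental group of the generic fibre maps onto $\pi_1(S\times\Gm)$. So the image of the fundamental group of the geometric generic fibre is a normal subgroup, and its invariants define a lisse subsheaf $\E_0\subset\E$. Put $\V=\E_0|_{S\times\{1\}}$. The sheaves $\E_0$ and $\pr^*\V$ are isomorphic on the generic fibre, hence everywhere. This gives the inequality. By duality, its right side is the rank at $s$ of the constructible sheaf $R^2\pr_!\E^\vee$, whose generic rank is $\mathrm{rank}(\V)$. If the Euler characteristic is constant, this sheaf is lisse by (F2) and (F3).
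\end{proof}

Let $\Sigma=\Gm\times\A^1$ with coordinates $(u,z)$. The polynomials
$$u\big(f(x)+z^A(g(x)+P(z))\big)$$
form a family of Deligne polynomials over all of $\Sigma$, including the line $z=0$. Let $\G$ be the attached sheaf. On the open set $z\neq0$ we also use the coordinates
$$\lambda=uz^A,\qquad t=1/z,$$
in which the family is $\lambda G_t$. For $c\in\bar k$ and a character $\rho$, put
$$\mathcal M_{c,\rho}=\K_\rho(u)\otimes\Lp(-cuz^A),\qquad m(c,\rho)=\dim H^0(\Sigma,\G\otimes\mathcal M_{c,\rho}).$$
Let $\kappa:\Sigma\to\Sigma$ be the map $(u,z)\mapsto(u,z^A)$.

\begin{lemma}\label{descent}
Let $\mathcal N\subset\G$ be a nonzero lisse subsheaf. Suppose there is a lisse sheaf $\W$ on $\Gm$ such that, for every $z\in\bar k^*$, the restriction of $\mathcal N$ to $\Gm\times\{z\}$ is isomorphic to the pullback of $\W$ by $u\mapsto uz^A$. Then $P\in k[s^A]$, and $\mathcal N$ is the pullback by $\kappa$ of a lisse sheaf on $\Sigma$.
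\end{lemma}

\begin{proof}
The map $\kappa$ is surjective on fundamental groups. Indeed, if $Y\to\Sigma$ is a connected finite \'etale cover, then $\mu_A$ permutes the components of $\kappa^*Y$ transitively and fixes the points above $z=0$. So $\kappa^*Y$ is connected. Consequently, a lisse subsheaf of the pullback by $\kappa$ of a lisse sheaf is again such a pullback.

The sheaf $\G\otimes\Lp(-uz^AP(z))$ is the pullback by $\kappa$ of the sheaf attached to $u(f+zg)$. Hence $\mathcal N\otimes\Lp(-uz^AP(z))$ is a pullback by $\kappa$. Comparing its restrictions at $z$ and at $\zeta z$, for $\zeta\in\mu_A$ and $z\in\bar k^*$, we get
$$\W\cong\W\otimes\Lp\big((P(\zeta z)-P(z))\lambda\big).$$
There are only finitely many $a\in\bar k$ with $\W\cong\W\otimes\Lp(a\lambda)$, since each such $\Lp(a\lambda)$ embeds in $\W\otimes\W^\vee$. So the polynomial $P(\zeta z)-P(z)$ is constant, and hence zero. Thus $P\in k[s^A]$. Then $\Lp(uz^AP(z))$ is a pullback by $\kappa$, and so is $\mathcal N$.
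\end{proof}

\begin{proposition}\label{generic}
For all but finitely many $\lambda\in\bar k^*$, we have
$$b_{n+2}(\lambda G,\chi)=\sum_{\rho^A=\chi}\ \sum_{c\in\bar k}m(c,\rho).$$
If $p>nN+1$, this holds for every $\lambda\in\bar k^*$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{invariants} to $\E=\G|_{z\neq0}\otimes\K_\chi(t)$ and the projection $(\lambda,t)\mapsto\lambda$. By (\ref{betti}), the resulting sheaf $\V$ has rank $b_{n+2}(\lambda G,\chi)$ for almost all $\lambda$. If $p>nN+1$, the fibres have constant Euler characteristic $-w(\lambda G)=-w(G)$ by Theorem \ref{degree}, so this holds for all $\lambda$. Restricting to $t=1$ embeds $\V$ in $\F_{G_1}$. Hence $\V$ is semisimple, and its slopes at $\infty$ are at most $1$.

Let $\W$ be an irreducible summand of $\V$. Then $\W(uz^A)\otimes\K_\chi(z)$ is a lisse subsheaf of $\G|_{z\neq0}$. As $\Sigma$ is smooth, it extends to a lisse subsheaf $\mathcal N\subset\G$. By Lemma \ref{descent}, $\mathcal N$ is a pullback by $\kappa$. Restricting to $u=1$, we find a sheaf $\mathcal U$, lisse on all of $\A^1$, such that
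$$[A]^*\W\otimes\K_\chi\cong[A]^*\mathcal U\quad\hbox{on }\Gm.$$
The slopes of $\mathcal U$ at $\infty$ are therefore at most $1$. Let $\mathcal U_1$ be an irreducible lisse subsheaf of $\mathcal U$, and let $y$ be the coordinate on $\A^1$. By (F4) there is $c\in\bar k$ such that $\mathcal U_1\otimes\Lp(-cy)$ has all slopes $\leq1$ and some slope $<1$. By (F2) its Euler characteristic on $\A^1$ is positive. So its $H^2_c$ is nonzero, and $\mathcal U_1\cong\Lp(cy)$.

Thus $[A]^*(\W\otimes\Lp(-c\lambda))$ contains $\K_{\bar\chi}$. We have $[A]_*\K_{\bar\chi}=\bigoplus_{\rho^A=\chi}\K_{\bar\rho}$. By adjunction and irreducibility,
$$\W\cong\K_{\bar\rho}\otimes\Lp(c\lambda)\quad\hbox{for some }\rho\hbox{ with }\rho^A=\chi.$$

For any $c$ and any $\rho$ with $\rho^A=\chi$, the definition of $\V$ shows that the multiplicity of $\K_{\bar\rho}\otimes\Lp(c\lambda)$ in $\V$ is the dimension of the space of global sections of
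$$\E\otimes\K_\rho(\lambda)\otimes\Lp(-c\lambda)\cong(\G\otimes\mathcal M_{c,\rho})|_{z\neq0}.$$
This dimension is $m(c,\rho)$, and the proposition follows.
\end{proof}

\begin{proposition}\label{defect}
Put $r(c,\rho)=\min_{t\in\bar k^*}\delta_\rho(G_t-c)$.

(i) We have $m(c,\rho)\leq r(c,\rho)\leq\delta_\rho(f)$.

(ii) If $r(c,\rho)>0$, then $\rho^d=1$ and $P\in k[s^A]$.

(iii) If $p>nN+1$, then $m(c,\rho)=r(c,\rho)$.
\end{proposition}

\begin{proof}
This time apply Lemma \ref{invariants} to $\E=\G\otimes\mathcal M_{c,\rho}$ and the projection $\pr:(u,z)\mapsto z$. We get a lisse sheaf $\V$ on $\A^1$. The restriction of $\E$ to the fibre at $z$ is $\F_\varphi\otimes\K_\rho$, where $\varphi=z^A(G_{1/z}-c)$ if $z\neq0$, and $\varphi=f$ if $z=0$. Multiplying $\varphi$ by a nonzero constant does not change $\delta_\rho(\varphi)$. So
$$\mathrm{rank}(\V)=r(c,\rho)\leq\delta_\rho(f),\qquad m(c,\rho)=\dim H^0(\A^1,\V).$$
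This proves (i).

Suppose $r=r(c,\rho)>0$. Then $\rho^d=1$ by Lemma \ref{tame}. Lemma \ref{descent} applies to $\mathcal N=\pr^*\V\otimes\mathcal M_{c,\rho}^{-1}$, with $\W=(\K_{\bar\rho}\otimes\Lp(c\lambda))^{\oplus r}$. This proves (ii).

For (iii) we may assume $\rho^d=1$. Choose $\ell$ as in Section 3, and enlarge $k$ so that it contains $c$ and satisfies the hypothesis of Lemma \ref{rational}. The sheaf $\E$ is semisimple on each closed fibre, so its invariants there map isomorphically to its coinvariants. Hence
$$\V(-1)=R^2\pr_!\pr^*\V\longrightarrow R^2\pr_!\E$$
is an isomorphism on a dense open subset of $\A^1$. The target is defined over $k$, and by Lemma \ref{rational} it has rank $\leq N$ and Frobenius traces in $\mathbb Q_\ell$. By Lemma \ref{primetop}, the monodromy group of $\V$ has no element of order $p$. So $\V$ is tame at $\infty$. Being lisse on $\A^1$, it is constant, and $m(c,\rho)=\mathrm{rank}(\V)$.
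\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{generic} and \ref{defect}, with $\lambda=1$, give $b_{n+2}=D(G,\chi)$. Theorem \ref{degree} then gives $b_{n+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It suffices to show that $D(G,\chi)=0$. Suppose instead that $r(c,\rho)>0$ for some $c$ and some $\rho$ with $\rho^A=\chi$. By Proposition \ref{defect}, we have $P\in k[s^A]$, $\rho^d=1$ and $\delta_\rho(f)>0$. So (a), (b) and (c) all fail.

By Proposition \ref{infinity}, the hypersurface $G_t=c$ is singular for every $t$. So the locus $G-c=\partial G/\partial x_1=\cdots=\partial G/\partial x_n=0$ contains an integral curve which is finite of degree $\leq N<p$ over the $t$-line. On this curve $dt\neq0$ and $0=dG=(\partial G/\partial t)\,dt$. So the curve consists of critical points of $G$, and (d) fails too.
\end{proof}

\begin{remark}
With no lower bound on $p$, Propositions \ref{generic} and \ref{defect} still give $b_{n+2}(\lambda G,\chi)\leq D(G,\chi)$ for all but finitely many $\lambda\in\bar k^*$. So under (a), (b) or (c), all but finitely many multiples $\lambda G$ have square root cancellation, with the constant $C$ of Theorem \ref{sharp}.
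\end{remark}

\section{Exceptional sums}

\begin{proof}[Proof of Proposition \ref{converse}]
Write $P(s)=Q(s^A)$, so that $(d-e)\deg(Q)\leq e$. Choose binary forms $y(x_1,x_2)$ and $z(x_1,x_2)$ of degrees $d-e$ and $e$ such that $yz$ has no repeated factor. Put
$$f=yz+x_3^d+\cdots+x_n^d,\qquad g=z-Q(-y).$$
Then $f$ is a Deligne polynomial. As $y$ and $z$ are coprime, $g$ has degree $e$.

Suppose first that $n=2$ and $\chi=1$. The map $(y,z):\A^2\to\A^2$ is finite and flat, so the constant sheaf is a direct summand of its direct image. Hence $b_4(G,1)$ is at least the corresponding Betti number of
$$z(t^Ay+1)-Q(-y)+Q(t^{-A}),$$
where $t,y,z$ are now independent variables. Summing over $z$ forces $y=-t^{-A}$, and the remaining terms cancel. So the exponential sum of this function over $k_m$ is $q^m(q^m-1)$. This is not $O(q^{3m/2})$, and therefore $b_4(G,1)\neq0$.

In general, the sheaf attached to the one-variable family $ux^d$ is $\bigoplus_{\rho^d=1,\,\rho\neq1}\K_\rho$. By the K\"unneth formula, $\F$ is the tensor product of the sheaf for $n=2$ with $n-2$ copies of this sheaf. Write $\bar\chi=\rho^A$ with $\rho^d=1$, taking $\rho=1$ if $\chi=1$. Under either hypothesis, $\rho$ is a product of $n-2$ nontrivial characters of order dividing $d$. So $\mathcal T$ contains the corresponding sheaf for $n=2$ and $\chi=1$, and $b_{n+2}\neq0$ by (\ref{betti}).
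\end{proof}

\begin{remark}\label{smallp}
Corollary \ref{cor} fails for $p=d-1$. Take $k=\mathbb F_p$, $n=2$, $\chi=1$, and
$$G=t^{p+1}(x_1^px_2-x_1x_2^p)+x_1-1/t.$$
Here $d=A=p+1$ and $e=h=1$, so (a) holds. The substitution $x\mapsto x/t$ turns $G$ into $x_1^px_2-x_1x_2^p+(x_1-1)/t$. This has no critical point, so (d) holds as well. The sum over $x_2\in k_m$ is $q^m$ if $x_1\in\mathbb F_{p^2}$, and is $0$ otherwise. Summing next over $t$, we obtain
$$S_m(G,1)=q^m\big(q^m-\#(k_m\cap\mathbb F_{p^2})\big).$$
\end{remark}

\begin{remark}\label{expon}
Already for $d=6$, the bound on $p$ in Theorem \ref{main} cannot be replaced by a subexponential function of $n$. Let $p\geq5$. Using binary digits, choose integers $1=a_0,a_1,\ldots,a_L=(p-1)/2$ with $L\leq2\log_2p$, such that for each $j\geq1$ we have $a_j=a_{j'}+a_{j''}$ with $j',j''<j$. In the $n=2L+1$ variables $x_0,\ldots,x_L,y_1,\ldots,y_L$, put $y_0=x_0$ and
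$$U_j=x_j^3+x_j-x_{j'}x_{j''},\qquad V_j=y_{j-1}^3-y_j,\qquad\theta=y_L^6+x_0x_L^2,$$
$$f=\theta+\sum_{j=1}^L(U_j^2+V_j^2).$$
The leading form of $f$ is the Fermat sextic, so $f$ is a Deligne polynomial.

The functions $x_0,U_j,V_j$ are \'etale coordinates at the origin. On the curve where all $U_j$ and $V_j$ vanish, $x_j$ has order $a_j\leq2^j$ and $y_j$ has order $3^j$. So on this curve $\theta$ has order $p$, and its derivatives with respect to the $U_j$ and $V_j$ have order at least $(p+1)/2$. By the Morse lemma with parameter, $f$ is locally the sum of a nondegenerate quadratic form in $2L$ variables and a function $\phi(x_0)$ of order exactly $p$.

The vanishing cycles of $\phi$ have dimension $p-1$, while its Milnor number is at least $p$. Adding the quadratic form changes neither number, since by the Thom--Sebastiani theorem \cite{F} it convolves the vanishing cycles with a tame character (see \cite[2.7]{L2}). Hence $\nu(f)<\mu(f)$. For $G=tf$, Lemma \ref{tame} and Proposition \ref{infinity} now give
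$$b_{n+1}-b_{n+2}=N-\nu(f)>N-\mu(f)=w(G),$$
although $p\geq2^{(n-1)/4}$.
\end{remark}

\end{document}
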